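\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eqdef}{\mathrel{\mathop:}=}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cC{\mathcal C}\def\cA{\mathcal A}
\def\cR{\mathcal R}\def\cW{\mathcal W}\def\cG{\mathcal G}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\bs{\mathbf s}
\def\bX{\mathbf X}\def\bY{\mathbf Y}\def\bbF{\mathbb F}\def\one{\mathbf 1}
\def\mE{\mathrm E}\def\tE{\tilde{\mathrm E}}\def\tP{\tilde P}
\def\Er{\mathrm E_{\mathrm r}}\def\Eo{\mathrm E_{\mathrm o}}\def\Rcr{R_{\mathrm{cr}}}
\def\Pe{\mathrm P_{\mathrm e}}\def\bPe{\bar{\mathrm P}_{\mathrm e}}

\begin{document}
\title{Refinement of the random coding bound for sparse parity-check codes: the exact pre-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
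\maketitle

\begin{abstract}
Altu\u{g} and Wagner showed that, above the critical rate, the random coding bound holds with a pre-factor $O(N^{-\alpha})$. Here $N$ is the blocklength, $\alpha$ is $\frac12(1+\rho)$ in the nonsingular case and $\frac12$ in the singular case, and $-\rho$ is the slope of the exponent. We prove this bound, for every discrete memoryless channel and input distribution, with codes defined by parity checks of degree $O(\log N)$, and we find the least sufficient degree up to an additive constant. For binary inputs we also determine the cost of a smaller degree: with $\mu N$ checks of degree $d$, the best pre-factor is $N^{-\alpha}\exp\{\mu N\psi_d+O(1+N\psi_d^{6/5})\}$ for an explicit $\psi_d$. The lower bounds hold for every parity-check matrix, on average over the syndrome, and hence for every linear code on a binary-input symmetric channel.
\end{abstract}

\section{Introduction}
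At rates between the critical rate and capacity, the error probability of the best code for a discrete memoryless channel (DMC) decays with the random coding exponent \cite{fano61,gallager68}. Altu\u{g} and Wagner \cite[Theorem~1]{AW14} sharpened the achievability half of this statement. For an input distribution $Q$, they proved the existence of $(N,R)$ codes with maximal error probability at most
\begin{equation}
\frac{K}{N^{\alpha}}\,e^{-N\Er(R,Q)},
\label{eq:AW}
\end{equation}
where $\alpha=\frac12(1+\rho)$ or $\alpha=\frac12$ according to whether the pair $(Q,W)$ is nonsingular or singular. Scarlett \emph{et al.} \cite{scarlett14} extended the bound to mismatched decoding, and Honda \cite{honda17} computed the constant for the i.i.d.\ ensemble. For symmetric channels, no code improves on the order of \eqref{eq:AW} \cite{AW21}.

These proofs use pairwise independent codewords. They therefore cover dense parity-check codes \cite[Sec.~6.2]{gallager68}, but not low-density parity-check (LDPC) codes. The pre-factors for codes of the latter kind are proposed as a research direction in \cite[Remark~4(ii)]{AW14}. In this paper we prove \eqref{eq:AW} for sparse codes and determine how the pre-factor depends on the check degree $d$. The answer involves a constant $g\in[0,1)$ computed from a tilted channel. We show the following.
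\begin{enumerate}
\item For every binary-input DMC and every $Q$, the best pre-factor attainable with checks of degree $d$ is
\begin{equation}
N^{-\alpha}\exp\left\{\mu N\psi_d+O(1+Ng^{6d/5})\right\},
\label{eq:intro}
\end{equation}
where $\mu N$ is the number of checks and $\psi_d=\Theta(g^d)$ is given in \eqref{eq:psi}. This determines the error probability up to a constant factor whenever $d\ge\frac56\log N/\log(1/g)$. In that range the pre-factor varies from $N^{-\alpha}$ to $\exp\{\Theta(N^{1/6})\}$.
\item For every DMC and every $Q$, the best pre-factor is $N^{-\alpha}\exp\{\Theta(Ng^d)+O(1)\}$. Thus, if $g>0$, the bound \eqref{eq:AW} is attainable if and only if $d\ge\log N/\log(1/g)-O(1)$. If the checks may involve one untransmitted bit per channel use, then \eqref{eq:AW} is attainable with bounded degree.
\end{enumerate}
Here ``best'' refers to all parity-check matrices, with the syndrome that defines the code drawn at random. For a binary-input symmetric channel, this is the same as the best linear code.

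The study of LDPC codes under maximum likelihood decoding goes back to Gallager \cite{gallager63}. Weight spectrum bounds show that expurgated ensembles approach the random coding exponent as their degrees grow \cite{miller01,bennatan04,erez05}, and Liu and Effros \cite{liu20} showed that LDPC codes attain the optimal second-order rate. In the converse direction, the density of a parity-check matrix must grow logarithmically as the gap to capacity closes \cite{gallager63,sason03,wiechman05}. The untilted counterparts of $g$ and of the moments in \eqref{eq:psi} appear in \cite{wiechman05}. Exponents of particular ensembles have been predicted by nonrigorous methods of statistical physics \cite{mora06}, and bounded from above on the erasure channel \cite{goldenberg08}. None of these results determines the error probability up to a constant factor.

\section{Notation, Definitions and Statement of the Results}
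\subsection{Notation}
Vectors are written in boldface, $\one\{\cdot\}$ is an indicator, and $\log$ is the natural logarithm. Distances between distributions are $\ell_1$ distances. The letters $c,C,K$ stand for positive constants that may change from line to line. Unless stated otherwise, they depend only on $W$, $Q$, $R$ and the labeling fixed below, and so do the constants implied by $O(\cdot)$ and $\Theta(\cdot)$.

\subsection{Definitions}
Fix a DMC $W$ from $\cX$ to $\cY$, an input distribution $Q$ and a rate $0<R<\mathrm I(Q;W)$. Delete the inputs with $Q(x)=0$ and the outputs that then cannot occur. If the output determines the input, distinct codewords are never confused; we exclude this trivial case. Label the inputs by distinct vectors, so that $\cX\subseteq\bbF_2^b$. \emph{Binary input} means $b=1$.

Recall that $\Er(R,Q)=\max_{0\le\rho\le1}\{\Eo(\rho,Q)-\rho R\}$, where
\[
\Eo(\rho,Q)=-\log\sum_y h(y)^{1+\rho},\qquad h(y)\eqdef\sum_xQ(x)W(y|x)^{1/(1+\rho)}.
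\]
Let $\Rcr(Q)$ be the slope of $\Eo(\cdot,Q)$ at $1$. From now on $\rho$ is the maximizer, so that $\rho\in(0,1)$ if $R>\Rcr(Q)$ and $\rho=1$ otherwise. As in \cite{AW14}, the pair $(Q,W)$ is \emph{singular} if $W(y|x)=W(y|x')$ whenever both are positive. Put $\zeta=0$ in the singular case and $\zeta=\frac12$ otherwise, and let
\[
\alpha\eqdef\tfrac12+\rho\zeta\quad\text{if }R>\Rcr(Q),\qquad \alpha\eqdef\zeta\quad\text{if }R\le\Rcr(Q).
\]
On the pairs with $W(y|x)>0$, define a function $\imath$ and a distribution $\tP$ by
\begin{equation}
\imath(x,y)\eqdef\log\frac{W(y|x)^{1/(1+\rho)}}{h(y)},\qquad Q(x)W(y|x)=e^{-\Eo(\rho,Q)+\rho\,\imath(x,y)}\,\tP(x,y).
\label{eq:tilt}
\end{equation}
Then $\tP(x|y)=Q(x)e^{\imath(x,y)}$. We also write $\tP$ for the i.i.d.\ extension, and $\tE$ for its expectation. Differentiation gives $\tE[\imath]=\partial\Eo/\partial\rho$, which equals $R$ if $\rho<1$ and is at least $R$ if $\rho=1$. For a \emph{mask} $a\in\bbF_2^b$, let
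\[
t(a,y)\eqdef\Big|\sum_x\tP(x|y)(-1)^{a\cdot x}\Big|,\qquad g\eqdef\min_{a\ne0}\tE[t(a,Y)^2],\qquad \mu\eqdef\frac{\tE[-\log Q(X)]-R}{\log2}.
\]
Since $Y$ does not determine $X$, we have $g<1$ and $\mu\log2\ge\tE[-\log\tP(X|Y)]>0$. Put $m\eqdef\lfloor\mu N\rfloor$.

For binary input, write $t(y)=t(1,y)$. Then $g>0$, because the two rows of $W$ differ. With $F_\beta(t)\eqdef\frac12[(1+t)^{1+\beta}+(1-t)^{1+\beta}]$, define
\begin{equation}
\psi_d\eqdef\tE\big[F_\rho\big(t(Y_1)\cdots t(Y_d)\big)\big]-1=\sum_{l\ge1}\binom{1+\rho}{2l}\big(\tE[t(Y)^{2l}]\big)^d .
\label{eq:psi}
\end{equation}
The coefficients are nonnegative and sum to $2^\rho-1$. Hence $\frac12\rho(1+\rho)g^d\le\psi_d\le(2^\rho-1)g^d$.

\begin{definition}
Let $e^{NR}\le M\le8e^{NR}$ and $k(\bx)\eqdef\max\{0,\lceil-\log_2(MQ^N(\bx))\rceil\}$. Let $H$ be a binary matrix with $bN$ columns and $\lceil N\log_2(1/\min_xQ(x))\rceil$ rows. The \emph{degree} of a row is the number of the $N$ positions at which its mask is nonzero. For a binary vector $\bs$, define
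\[
\cC(H,\bs)\eqdef\left\{\bx\in\cX^N:(H\bx)_j=s_j\text{ for all }j\le k(\bx)\right\}.
\]
Let $\Pe(\bx)$ be the error probability of the codeword $\bx$ under maximum likelihood decoding, with ties counted as errors. With $\bs$ uniformly distributed, set
\[
\bPe(H)\eqdef\frac{\mE_\bs\big[\sum_{\bx\in\cC(H,\bs)}\Pe(\bx)\big]}{\mE_\bs|\cC(H,\bs)|}.
\]
\end{definition}

\begin{remark}
\begin{itemize}
\item[(i)] If $Q$ is uniform on $\bbF_2^b$, then $k(\bx)$ is constant and a nonempty $\cC(H,\bs)$ is a coset of a linear code. In general, each type class is intersected with a coset. Shaping by intersecting a sparse coset with a typical set is used by Muramatsu and Miyake \cite{muramatsu10}. We let the number of checks vary with the type in order to imitate the i.i.d.\ ensemble.
\item[(ii)] A word $\bx$ is a codeword with probability $2^{-k(\bx)}$, and
\begin{equation}
2^{-k(\bx)}\le MQ^N(\bx),\qquad 2^{-k(\bx)}\ge\tfrac12MQ^N(\bx)\ \text{ if }k(\bx)\ge1.
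\label{eq:incl}
\end{equation}
Since $R$ is below the entropy of $Q$, the mean size $\mE_\bs|\cC|$ lies in $[M/4,M]$ for large $N$. It does not depend on $H$.
\end{itemize}
\end{remark}

\subsection{Results}
\begin{theorem}
\label{thm:binary}
Suppose the input is binary. There exist $K,d_0,N_0$ such that the following hold for all $N\ge N_0$, all integers $d\ge d_0$ and all $M\in[e^{NR},8e^{NR}]$.
\begin{itemize}
\item[(i)] Some $H$ whose rows all have degree at most $d$ satisfies
\[
\bPe(H)\le\frac{K}{N^\alpha}\exp\left\{-N\Er(R,Q)+\mu N\psi_d+KNd^2g^{2d}\right\}.
\]
\item[(ii)] If $R>\Rcr(Q)$, then every $H$ whose first $m$ rows have average degree at most $d$ satisfies
\[
\bPe(H)\ge\frac{1}{KN^\alpha}\exp\left\{-N\Er(R,Q)+\mu N\psi_d-KNg^{6d/5}\right\}.
\]
This remains true for any other choice of decoders.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:general}
For any input alphabet and labeling, Theorem~\ref{thm:binary} holds with the bounds in (i) and (ii) replaced, respectively, by
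\[
\bPe(H)\le\frac{K}{N^\alpha}e^{-N\Er(R,Q)+KNg^d},\qquad \bPe(H)\ge\frac1{KN^\alpha}e^{-N\Er(R,Q)+Ng^d/K}.
\]
\end{theorem}
\begin{IEEEproof}
The upper bounds in both theorems are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.
\end{IEEEproof}

The first corollary contains the existence statements of \cite[Theorem~1]{AW14}.

\begin{corollary}
\label{cor:codes}
Let $N\ge N_0$.
\begin{itemize}
\item[(i)] If $d\ge d_0$ and $Ng^d\le1$, then some $\cC(H,\bs)$ with degrees at most $d$ contains an $(N,R)$ code with maximal error probability at most $KN^{-\alpha}e^{-N\Er(R,Q)}$. The average error probability of $\cC(H,\bs)$ itself obeys the same bound.
\item[(ii)] If one untransmitted bit is appended to each input symbol, the same holds with a degree that does not depend on $N$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Take $M=8e^{NR}$, and let $P$ be the upper bound in Theorem~\ref{thm:general}. The mean over $\bs$ of $\sum_{\bx\in\cC}(1-\Pe(\bx)/(2P))$ is at least $\frac12\mE_\bs|\cC|\ge e^{NR}$. Choose $\bs$ for which the sum is at least $e^{NR}$. Then the average error probability is at most $2P$, and at least $\lceil e^{NR}\rceil$ codewords have $\Pe(\bx)\le2P$. Deleting the other codewords proves (i).

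For (ii), apply (i) to the channel $W'(y|x,u)=W(y|x)$, where $u$ is an independent uniform bit. Neither $\Eo$ nor singularity changes. The mask that selects $u$ shows that $g=0$.
\end{IEEEproof}

A binary-input channel is \emph{symmetric} if some involution of $\cY$ exchanges its two rows. Let $\Pe^{\rm lin}(N,R,d)$ be the least error probability of a binary linear code that has at least $e^{NR}$ words and a full-rank parity-check matrix with average row weight at most $d$.

\begin{corollary}
\label{cor:linear}
Let $W$ be binary-input and symmetric, let $Q$ be uniform, and let $R$ lie strictly between the critical rate and capacity. Then, uniformly in $N\ge N_0$ and $d\ge d_0$,
\[
\Pe^{\rm lin}(N,R,d)=\frac1{N^\alpha}\exp\left\{-N\Er(R)+\Big(1-\frac R{\log2}\Big)N\psi_d+O\big(1+Ng^{6d/5}\big)\right\}.
\]
\end{corollary}
\begin{IEEEproof}
The uniform distribution attains $\Er(R)=\max_Q\Er(R,Q)$. Take $M=2^{\lceil NR/\log2\rceil}$, so that $k(\bx)=m$ for all $\bx$. By symmetry, all cosets of a linear code have the same error probability. Hence $\bPe(H)$ is the error probability of the kernel of the first $m$ rows, and the upper bound follows.

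Conversely, a full-rank matrix of an admissible code has at most $m$ rows. Complete it to rank $m$ with rows of weight one. The average weight stays at most $d$. The optimal error probability does not increase, since using the subcode amounts to telling the decoder in which of its cosets the codeword lies. Now apply item (ii) of Theorem~\ref{thm:binary}.
\end{IEEEproof}

\begin{remark}
\begin{itemize}
\item[(i)] In the setting of Corollary~\ref{cor:linear}, the best unrestricted code has error probability $\Theta(N^{-\alpha}e^{-N\Er(R)})$ \cite[Theorems~1 and 2]{AW21}. So LDPC codes are optimal up to a constant factor exactly when $d\ge\log N/\log(1/g)-O(1)$.
\item[(ii)] For the binary symmetric channel, $g=(1-2\delta_R)^2$, where $\delta_R$ has binary entropy $\log2-R$. At half a bit per use the threshold is about $2.01\log N$. If $Ng^d=\gamma\log N+O(1)$ for a fixed $\gamma$, the pre-factor is $\Theta(N^{-\frac12(1+\rho)(1-\gamma\mu\rho)})$. For the erasure channel, $g=R/\log2$ and $\psi_d=(2^\rho-1)g^d$.
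\item[(iii)] Untransmitted bits are known to permit bounded degrees at rates approaching capacity \cite{hsu10}, and pairwise independent linear ensembles with encoders of linear size exist \cite{druk14}. Item (ii) of Corollary~\ref{cor:codes} is a counterpart of these facts for the pre-factor and for arbitrary $(Q,W)$.
\item[(iv)] We do not obtain a converse for $R\le\Rcr(Q)$, a converse for each fixed $\bs$ on asymmetric channels, or the coefficient of $Ng^d$ when $b>1$. The exponent $6/5$ is not claimed to be optimal, and decoding complexity is not considered.
\end{itemize}
\end{remark}

\section{Proof of the Upper Bounds}
\label{sec:upper}
\subsection{Overview}
As in \cite{AW14}, we split the error event in the manner of Fano \cite{fano61}. The difference is that our splitting threshold depends on the matrix. A likely competitor satisfies a sparse check with a probability that differs from $\frac12$. The product $T$ of these corrections multiplies the number of competitors, so we move the threshold by $\log T$. The bound then involves $\mE[T^\rho]$, which produces $\psi_d$, rather than the larger quantity $(\mE T)^\rho$.

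In all proofs, $d\ge d_0$ and $N\ge N_0$ with $d_0$ and $N_0$ sufficiently large, and $\lambda\eqdef Ng^d$. We use the following local estimates.

\begin{lemma}
\label{lem:types}
Let $U_1,\dots,U_n$ be i.i.d.\ with a positive law $P$ on a finite set. Let $\eta$ be the distance of their type from $P$, and let $S_f=\sum_if(U_i)$. The following hold with constants that depend only on $P$ and the functions involved.
\begin{itemize}
\item[(i)] If $l\ge0$ and $1,f_1,\dots,f_l$ are linearly independent, then for all real $r_1,\dots,r_l$,
\[
\mE\Big[e^{n\eta^2/8}\prod_{i\le l}\one\{r_i\le S_{f_i}\le r_i+1\}\Big]\le Cn^{-l/2}.
\]
\item[(ii)] If $f$ is nonconstant with mean zero, there is $K_0$ such that for large $n$ and $|r|\le cn$,
\[
\Pr\left\{r-K_0<S_f\le r,\ \eta\le K_0\big(n^{-1/2}+|r|/n\big)\right\}\ge cn^{-1/2}e^{-K_0r^2/n}.
\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:types}.
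\end{IEEEproof}

Extend $\tP$ to triples by $\tP(x,y,x')=\tP(x,y)\tP(x'|y)$. Two observations, both in substance from \cite{AW14}, allow us to apply the lemma.

First, $\imath$ is nonconstant if $\rho<1$. Otherwise the pair would be singular with $Q\{x:W(y|x)>0\}$ constant in $y$. Then $\Eo(\cdot,Q)$ would be linear, and $\Rcr(Q)=\mathrm I(Q;W)$.

Second, in the nonsingular case $1$, $\imath(x,y)$ and $\imath(x',y)$ are linearly independent on the support of $\tP$. Indeed, suppose that $c_1\imath(x,y)+c_2\imath(x',y)=c_3$ there. Taking $x'=x$ gives $c_1+c_2=c_3=0$, and a triple with $W(y|x)\ne W(y|x')$ then gives $c_1=0$.

\subsection{The ensemble}
If $g>0$, we may assume that $d\le\lceil\log N/\log(1/g)\rceil$, since at that degree the additional terms in the exponents are already bounded. If $g=0$, we may assume that $d=d_0$. Thus $d=O(\log N)$.

Let $a_*$ be a mask that attains $g$, and let $L\le d$ be an integer. The rows of $H$ are generated in the following order, with all choices independent.
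\begin{itemize}
\item The first row checks one uniformly chosen bit among the $bN$ bits.
\item Next come four \emph{layers}. Each is a uniformly random partition of the bits into blocks of size $L$ and at most one shorter block. Each block gives a row that checks the sum of its bits.
\item Each remaining row, called a \emph{free} row, checks the sum of $L$ bits drawn uniformly with replacement.
\end{itemize}
Finally, to each row but the first we add the mask $a_*$ at $d-L$ positions drawn uniformly with replacement. We call these the \emph{extra} positions. All degrees are at most $d$. The number of rows that are not free is $m_0=1+4\lceil bN/L\rceil$.

For $\bz\in\bbF_2^{bN}$, let $\omega$ be its fraction of ones and $\omega_*$ the fraction of positions with $a_*\cdot z_i=1$. A free row annihilates $\bz$ with probability
\begin{equation}
\tfrac12\left[1+(1-2\omega)^L(1-2\omega_*)^{d-L}\right].
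\label{eq:free}
\end{equation}

\begin{lemma}
\label{lem:distance}
For each $\delta\in(0,\mu)$ there exist $\delta_0\in(0,\frac14)$ and $L_0$ such that, for $L\ge L_0$ and large $N$, the following event $G$ has probability at least $\frac12$: every nonzero $\bz$ annihilated by the first $\lfloor\delta N\rfloor$ rows has $\delta_0\le\omega\le1-\delta_0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:distance}.
\end{IEEEproof}

\subsection{Reduction to two estimates}
Consider a triple $(\bx,\by,\bx')$ in the support of $\tP$. Let $V$ be its type and $\eta$ the distance of $V$ from $\tP$. Put
\[
\imath_N=\sum_i\imath(x_i,y_i),\quad\imath_N'=\sum_i\imath(x_i',y_i),\quad\bz=\bx+\bx',\quad k=\min\{k(\bx),k(\bx')\}.
\]
Note that $k=\mu N+O(N\eta+1)$. Call the triple \emph{near} if $\eta\le\eta_0$ and \emph{far} otherwise. The constant $\eta_0$ is so small that, for near triples, $k\ge\mu N/2$ and $V$ is bounded away from zero on the support of $\tP$. Further smallness conditions, which do not involve $L$ or $d$, appear below. Define $G$ with $\delta=\min\{\mu/2,\eta_0^2/32\}$, and let
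\[
\Gamma_0\eqdef2^k\,\one\{(H\bz)_j=0\text{ for all }j\le k\},\qquad\Gamma\eqdef\Gamma_0\one\{G,\ \bz\ne0\}.
\]
Given $H$ and $\bx\in\cC$, the word $\bx'$ is a codeword with probability
\[
2^{-k(\bx')}\Gamma_0\le MQ^N(\bx')\Gamma_0=M\tP(\bx'|\by)e^{-\imath_N'}\Gamma_0 .
\]
A codeword $\bx'\ne\bx$ causes an error exactly when $\imath_N'\ge\imath_N$.

Let $T>0$ be any function of $(\bx,\by)$ and of the choices that generate $H$. Put $u=\log M-\zeta\log N$ and $v=\imath_N-u$. Bound the conditional error probability by one if $\log T\ge v$, and by the union bound otherwise. By \eqref{eq:tilt}, \eqref{eq:incl} and $\mE_\bs|\cC|\ge M/4$,
\begin{equation}
\mE_H[\one_G\,\bPe(H)]\le\frac{Ce^{-N\Er(R,Q)}}{N^{\rho\zeta}}\left(\tE[A_1]+N^\zeta\,\tE\big[e^{\imath_N-\imath_N'}\one\{\imath_N'\ge\imath_N\}A_2\big]\right),
\label{eq:fano}
\end{equation}
where
\[
A_1=e^{\rho v}\Pr{}_H\{\log T\ge v\},\qquad A_2=e^{-(1-\rho)v}\,\mE_H[\Gamma\one\{\log T<v\}].
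\]
If $\rho=1$, we use the union bound throughout, so that \eqref{eq:fano} holds with $A_1=0$ and $A_2=\mE_H\Gamma$.

Let $\Psi=\mu N\psi_d+KNd^2g^{2d}$ for Theorem~\ref{thm:binary} and $\Psi=KNg^d$ for Theorem~\ref{thm:general}. We shall find $\xi\in(0,1]$ and $v_0$, independent of the triple, such that
\begin{align}
A_1,A_2&\le e^{N\eta_0^2/16}&&\text{for far triples},\label{eq:far}\\
A_1,A_2&\le C\,\xi e^{-\xi|v-v_0|}\,e^{N\eta^2/16+\Psi}&&\text{for near triples}.\label{eq:near}
\end{align}
When $\rho=1$, the factor $\xi e^{-\xi|v-v_0|}$ is to be omitted.

These estimates suffice. By Lemma~\ref{lem:types}(i) with $l=0$, far triples contribute at most $Ce^{-N\eta_0^2/16}$ to each expectation in \eqref{eq:fano}. For near triples and $\rho<1$, sum Lemma~\ref{lem:types}(i) over unit intervals of $v$. This gives $\tE[A_1]\le CN^{-1/2}e^\Psi$. In the singular case the second expectation obeys the same bound. In the nonsingular case we sum over unit intervals of $\imath_N'-\imath_N$ as well and obtain $CN^{-1}e^\Psi$. So the bracket in \eqref{eq:fano} is at most $CN^{-1/2}e^\Psi$. For $\rho=1$, the same argument without the sum over $v$ gives $Ce^\Psi$. As $\Pr\{G\}\ge\frac12$, some $H$ satisfies the required bound.

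\subsection{Proof of the upper bound in Theorem~\ref{thm:general}}
Take $T=1$, and let $L$ be a large constant. Then $A_1\le e^{-\rho|v|}$ and $A_2\le e^{-(1-\rho)|v|}\mE_H\Gamma$. With $v_0=0$ and, for $\rho<1$, $\xi=\min\{\rho,1-\rho\}$, it remains to bound $\mE_H\Gamma$.

If $k\le\delta N$, then $\Gamma\le e^{N\eta_0^2/32}$. If $k>\delta N$, then $\Gamma=0$ unless $\delta_0\le\omega\le1-\delta_0$, and in that case \eqref{eq:free} gives
\[
\mE_H\Gamma\le2^{m_0}\left[1+(1-2\delta_0)^L\right]^{CN}.
\]
For large $L$ this proves \eqref{eq:far}.

Since $\tE[(-1)^{a_*\cdot(X+X')}]=g$, we have $|1-2\omega_*|\le g+\eta$. Averaging over the extra positions alone therefore gives
\[
\mE_H\Gamma\le2\exp\{CN(g+\eta)^{d-L}\}.
\]
Take $g+\eta_0<1$ and consider a near triple. If $g>0$ and $\eta\le1/d$, the exponent is $O(\lambda)$. If $g>0$ and $\eta>1/d$, it is at most $CN(g+\eta_0)^{d-L}\le N/(16d^2)\le N\eta^2/16$. If $g=0$, it is at most $CN\eta^2\eta_0^{d-L-2}\le N\eta^2/16$. This proves \eqref{eq:near}.

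\subsection{Proof of item (i) of Theorem~\ref{thm:binary}}
Take $L=d$, so that there are no extra positions. Call the first row and the short blocks \emph{exceptional}; there are at most five such rows. Let $\tau(x,y)=2\tP(x|y)-1$. Then $-1<\tau\le1$, $|\tau(x,y)|=t(y)$ and $\tE[\tau]=\tE[\tau^2]=g$. For any other row, put
\[
\theta=\prod_i\tau(x_i,y_i),\qquad\sigma=\prod_i(-1)^{z_i},
\]
where $i$ runs over the $d$ positions drawn for the row. We have $1+\theta\ge c$. A row with index at most $k$ contributes the factor $1+\sigma$ to $\Gamma_0$. If the type of $(\bx,\by)$ is within $\eta_0$ of $\tP$, let
\[
T\eqdef\prod_{j\le m,\ j\text{ not exceptional}}(1+\theta_j),
\]
and let $T=1$ otherwise.

\emph{Far triples.} We have $A_1\le\mE_H[T^\rho]$ and $A_2\le\mE_H[\Gamma T^{\rho-1}]$. Both $(1+\theta)^\rho$ and $(1+\theta)^{\rho-1}$ are at most $1+C|\theta|$. Repeat the argument of the previous subsection. The first $m_0=O(N/d)$ rows now contribute at most $C^{m_0}$. The contribution of each free row grows by at most $C(\tE|\tau|+\eta_0)^d$. Since $\tE|\tau|<1$, we obtain \eqref{eq:far} for small $\eta_0$ and large $d$.

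\emph{Near triples: one row.} Let $\mE_V$ denote expectation when the $d$ triples of a row are i.i.d.\ with law $V$, as they are for a free row. For $\beta\in[0,1]$, let
\[
\Phi_1=(1+\theta)^\beta,\qquad\Phi_2=(1+\theta)^{\beta-1}(1+\sigma),\qquad f(\beta)=\tE[(1+\theta)^\beta].
\]
Under $\tP$ and given the outputs, $\theta$ equals $\pm|\theta|$ with probability $\frac12(1\pm|\theta|)$. Hence $f(\beta)=\tE[F_\beta(|\theta|)]\ge1$ and $f(\rho)=1+\psi_d$. We claim that, for a suitable $C_0$,
\begin{equation}
\mE_V\Phi_1,\ \mE_V\Phi_2\le f(\beta)+C\Delta,\qquad\Delta\eqdef(g+C_0\eta)^d-g^d.
\label{eq:row}
\end{equation}

To see this, write $\Phi_1=1+\beta\theta+r(\theta)$, where $|r(\theta)|\le C\theta^2$. Since $|\mE_V\tau-g|\le\eta$, we have $|\mE_V\theta-g^d|\le\Delta$. The pointwise bound $|V^{\otimes d}-\tP^{\otimes d}|\le(\tP+|V-\tP|)^{\otimes d}-\tP^{\otimes d}$ gives $|\mE_Vr(\theta)-\tE r(\theta)|\le C\Delta$. This settles $\Phi_1$.

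Given the pairs $(x_i,y_i)$, the mean of $\sigma$ is $\theta'=\prod_i\tau'(x_i,y_i)$, where $\tau'(x,y)=2V(X'=x|x,y)-1=\tau(x,y)+O(\eta)$. Therefore
\[
\mE_V[\Phi_2-\Phi_1]=\mE_V[(1+\theta)^{\beta-1}(\theta'-\theta)]\le\mE_V[\theta'-\theta]+C\,\mE_V\big[|\theta|\,|\theta'-\theta|\big].
\]
The first term is at most $2\Delta$. The last expectation is at most $(\mE_V\tau^2+C\eta)^d-(\mE_V\tau^2)^d\le2\Delta$. This proves \eqref{eq:row}. We take $\eta_0$ so small that $\eta_0<g$, $g+C_0\eta_0<1$ and $1+\theta'\ge c$.

\emph{Near triples: all rows.} The rows of a layer are dependent, but this costs only a constant.

\begin{lemma}
\label{lem:layer}
Consider a near triple and a function $\Phi$ of $d$ triples with $c\one\{\sigma=1\}\le\Phi\le C$. The mean of the product of $\Phi$ over the full blocks of a layer is at most $K(\mE_V\Phi)^{\lfloor N/d\rfloor}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:layer}.
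\end{IEEEproof}

In $\Gamma_0T^{\beta-1}$, each nonexceptional row up to $\min\{k,m\}$ contributes $\Phi_2$. The $O(N\eta+1)$ rows between $k$ and $m$ are free. Each of them contributes $1+\sigma$ or $(1+\theta)^{\beta-1}$, with mean at most $1+C(g^d+\Delta)$. Since $\eta g^d\le C\Delta$, equation \eqref{eq:row} and Lemma~\ref{lem:layer} give
\begin{equation}
\mE_H[T^\beta],\ \mE_H[\Gamma_0T^{\beta-1}]\le Cf(\beta)^me^{CN\Delta}\le Cf(\beta)^m\exp\{N\eta^2/32+KNd^2g^{2d}\}.
\label{eq:moment}
\end{equation}
For the last step, if $\eta\le1/d$, use $\Delta\le Cd\eta g^d$ and the inequality of arithmetic and geometric means. If $\eta>1/d$, use $C\Delta\le C(g+C_0\eta_0)^d\le1/(32d^2)$. When $\rho=1$, taking $\beta=1$ proves \eqref{eq:near}.

\emph{Near triples: localization.} Let $\rho<1$, and put
\[
\xi=\frac{\min\{\rho,1-\rho\}}{2\sqrt{1+\lambda}},\qquad v_0=\frac{mf'(\rho)}{f(\rho)},\qquad\beta=\rho+\xi\,\mathrm{sign}(v-v_0).
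\]
Since $(\log f)''\le C\tE[\theta^2]=Cg^d$ and $\lambda\xi^2\le1$, Taylor's theorem gives
\begin{equation}
e^{-(\beta-\rho)v}f(\beta)^m\le Ce^{-\xi|v-v_0|}f(\rho)^m\le Ce^{-\xi|v-v_0|+\mu N\psi_d}.
\label{eq:taylor}
\end{equation}
Let $\mE_1$ and $\mE_2$ refer to the ensemble reweighted by $T^\beta$ and by $\Gamma_0T^{\beta-1}$, respectively, and then normalized. (If the second weight has mean zero, then $A_2=0$.) We have
\begin{align*}
A_1&=e^{-(\beta-\rho)v}\,\mE_H[T^\beta]\;\mE_1\big[e^{-\beta(\log T-v)}\one\{\log T\ge v\}\big],\\
A_2&\le e^{-(\beta-\rho)v}\,\mE_H[\Gamma_0T^{\beta-1}]\;\mE_2\big[e^{-(1-\beta)(v-\log T)}\one\{\log T<v\}\big].
\end{align*}
By \eqref{eq:moment} and \eqref{eq:taylor}, it remains to bound the last factor in each line by $C\xi e^{N\eta^2/32}$. If $\eta>1/d$, this bound exceeds one, because $d=O(\log N)$ and $\xi\ge cN^{-1/2}$.

Suppose that $\eta\le1/d$. Under either reweighted law, the free rows with index at most $\mu N/2$ are i.i.d.\ and independent of the other rows. There are at least $cN$ of them. The pairs $(x_i,y_i)$ of such a row have density at least $c$ with respect to their original law. So the bounded variable $\log(1+\theta)$ has variance at least
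\[
c\left[(\mE_V\tau^2)^d-(\mE_V\tau)^{2d}\right]\ge c\left[(g-1/d)^d-(g+1/d)^{2d}\right]\ge c'g^d .
\]
By the Berry--Esseen theorem, $\log T$ falls in any unit interval with probability at most $\min\{1,C\lambda^{-1/2}\}\le C'\xi$. Both $\beta$ and $1-\beta$ are bounded away from zero, so summing over unit intervals gives the bound. This proves \eqref{eq:near}.

\section{Proof of the Lower Bounds}
\label{sec:lower}
\subsection{Overview}
Assume $\rho<1$, and fix $H$ and any decoders. Given the output and $\bs$, at most one word is decoded correctly. We weight this count by a function that favors likely syndromes. This combines an auxiliary distribution argument, as in \cite{PPV10}, with Gallager's observation \cite{gallager63} that sparse checks are biased. A small set $J$ of positions is kept apart from the checks that we use. It serves to place $\imath_N$ in a window of constant length.

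If $\lambda>1$, put
\[
\varepsilon=g^{d/5},\qquad n_J=\lceil Ng^{d/4}\rceil,\qquad B=d^2Ng^{d/2}.
\]
Then $N^{-1/2}\le g^{d/2}$, $n_J\ge N^{3/4}$ and $B\ge\sqrt N$. For large $d_0$, every quantity of order $d^4g^{d/4}$ is at most $\varepsilon$.

If $\lambda\le1$, it suffices to prove that $\bPe(H)\ge cN^{-\alpha}e^{-N\Er(R,Q)}$. In that case we run the argument below with $n_J=\lceil cN\rceil$ for a small $c$, with $\varepsilon=B=0$, and with the set $\cR$ empty.

\emph{A typical event.} Let $|J|=n_J$, let $\bar J$ be the complement of $J$, and write $\imath_N=\imath_J+\imath_{\bar J}$ accordingly. Let $\cA$ be the event that the type of $(\bX_{\bar J},\bY_{\bar J})$ is within $C_1/\sqrt N$ of $\tP$ and that $\big|\imath_{\bar J}-|\bar J|R\big|\le\sqrt{n_J}$. For a suitable $C_1$, adding Lemma~\ref{lem:types}(ii) over disjoint windows gives
\begin{equation}
\tP(\cA)\ge c\sqrt{n_J/N}.
\label{eq:PA}
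\end{equation}
On $\cA$ we have $k(\bX)\ge m'\eqdef m-\lceil Cn_J\rceil\ge1$.

\emph{Choice of rows.} Let $w(l)=\psi_l$ for Theorem~\ref{thm:binary} and $w(l)=g^l$ for Theorem~\ref{thm:general}. This sequence is convex, and $w(l+1)\le gw(l)$. For a row $j\le m$ of degree $d_j$, put
\[
w_j=\max\big\{0,\ w(d)+(d-d_j)\,[w(d)-w(d+1)]\big\}.
\]
Then $w_j\le w(d_j)$, $w_j\le(d+1)w(d)$, and $w_j=0$ unless $d_j\le2d$. The hypothesis on the average degree gives $\sum_{j\le m}w_j\ge mw(d)$. Let $\cR$ consist of the rows $j\le m'$ with $w_j>0$ that involve no position of $J$. A random $J$ meets a row of degree at most $2d$ with probability at most $2dn_J/N$. So we can fix $J$ such that
\begin{equation}
(1-\varepsilon)\mu Nw(d)\le\sum_{j\in\cR}w_j\le Cd\lambda .
\label{eq:rows}
\end{equation}

\emph{The weight.} From now on, sums and products over $j$ run over $\cR$. Let $a_{ji}$ be the mask of row $j$ at position $i$, and let $t_j=\prod_it(a_{ji},y_i)$. Let $\chi_j=\pm(-1)^{(H\bx)_j}$, with the sign chosen as a function of $\by_{\bar J}$ so that $\tE[\chi_j|\by]=t_j$. Take $\kappa=1$ for Theorem~\ref{thm:binary} and $\kappa=\rho/8$ for Theorem~\ref{thm:general}. Define
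\[
\vartheta_j=t_j\min\Big\{\kappa,\frac B{\sum_lt_l}\Big\},\qquad\Lambda=\prod_j(1+\vartheta_j\chi_j),\qquad Z=\sum_j\log F_\rho(\vartheta_j).
\]
Thus $\sum_j\vartheta_j\le B$, and $Z$ is a function of $\by_{\bar J}$. On $[0,1]$ we have $c\vartheta^2\le\log F_\rho(\vartheta)\le\vartheta^2$. Under $\tP$, the value $\chi_j=-1$ can occur only if $t_j<1$, and then $t_j\le1-c$. Hence, almost surely,
\begin{equation}
0\le Z\le B,\qquad|\log\Lambda|\le CB .
\label{eq:cap}
\end{equation}
Call $\by_{\bar J}$ \emph{saturated} if $\kappa\sum_jt_j>B$. In that case the Cauchy--Schwarz inequality gives
\begin{equation}
Z\ge cB^2/m\ge c'd^4\lambda .
\label{eq:sat}
\end{equation}

\begin{lemma}
\label{lem:A}
Given $\by_{\bar J}$ and any type of $(\bX_{\bar J},\bY_{\bar J})$ allowed by $\cA$, the conditional $\tP$-mean of $\Lambda^{\rho-\varepsilon}$ is at least $\frac12e^{(1-C\varepsilon)Z}$.
\end{lemma}

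\begin{lemma}
\label{lem:B}
Let $\lambda>1$, and fix a constant $C_2$. Given any type of $\bY_{\bar J}$ within $C_1/\sqrt N$ of the output marginal of $\tP$, the conditional mean of $e^{(1-C_2\varepsilon)Z}$ is at least $\frac12e^{(1-C\varepsilon)\mu N\psi_d}$ in the setting of Theorem~\ref{thm:binary}. It is at least $e^{c\lambda}$ in the setting of Theorem~\ref{thm:general}.
\end{lemma}

We first deduce the lower bounds from these lemmas.

\subsection{Proof of the lower bounds in Theorems~\ref{thm:binary} and \ref{thm:general}}
With constants $K_1,K_2$ to be chosen, and $K_0$ from Lemma~\ref{lem:types}(ii), put
\[
u=-\zeta\log N-K_1\varepsilon Z-K_2,\qquad\cW=\{u-K_0<\imath_N-\log M-\log\Lambda\le u\}.
\]
Let $\varphi(\bx,\by)$ be the probability over $\bs$, given $\bx\in\cC$, that $\by$ is decoded to $\bx$. By \eqref{eq:tilt} and \eqref{eq:incl},
\begin{equation}
\bPe(H)\ge\tfrac12e^{-N\Eo(\rho,Q)}\,\tE\big[(1-\varphi)e^{\rho\imath_N}\one_{\cA\cap\cW}\big]\ge ce^{-N\Er(R,Q)}\,\tE\big[e^{\rho u}(1-\varphi)\Lambda^\rho\one_{\cA\cap\cW}\big].
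\label{eq:start}
\end{equation}

\emph{The total mass.} Fix $(\bx_{\bar J},\by_{\bar J})$ in $\cA$. Then $\cW$ asks that $\imath_J-n_JR\in(r-K_0,r]$ for some $r$ with
\[
|r|\le|\log\Lambda|+Z+2\sqrt{n_J},
\]
provided that $K_1\varepsilon\le1$ and $N$ is large. By \eqref{eq:cap}, we have $|r|\le cn_J$ and $K_0r^2/n_J\le C+\varepsilon(|\log\Lambda|+Z)$. So Lemma~\ref{lem:types}(ii) shows that $\cW$ has conditional probability at least $cn_J^{-1/2}e^{-\varepsilon|\log\Lambda|-\varepsilon Z}$.

Moreover, $\Lambda^\rho e^{-\varepsilon|\log\Lambda|}\ge\Lambda^{\rho-\varepsilon}-C\varepsilon$. Indeed, for $\Lambda\ge1$ the left side equals $\Lambda^{\rho-\varepsilon}$, and for $\Lambda<1$ it is smaller by at most $2\varepsilon|\log\Lambda|\Lambda^{\rho-\varepsilon}$. With $\pi=\tP(\cA|\by_{\bar J})$, Lemma~\ref{lem:A} now gives
\begin{equation}
\tE[\Lambda^\rho\one_{\cA\cap\cW}\,|\,\by_{\bar J}]\ge c\,\pi\,n_J^{-1/2}e^{(1-C_3\varepsilon)Z}.
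\label{eq:total}
\end{equation}
The constants $c$ and $C_3$ do not depend on $K_1$ or $K_2$. We set $K_1=C_3$.

Let $\pi_0=\tP(\cA)/(2\tP\{\pi>0\})$ and $\cG=\{\pi\ge\pi_0\}$. Then $\tE[\pi\one_\cG]\ge\frac12\tP(\cA)$. By \eqref{eq:PA}, we have $\pi_0\ge c\sqrt{n_J/N}$. In the singular case $\imath$ is a nonconstant function of $y$ alone. Lemma~\ref{lem:types}(i) then gives $\tP\{\pi>0\}\le C\sqrt{n_J/N}$, so that $\pi_0\ge c$.

\emph{The correctly decoded mass.} Fix $\by$, and let $\phi\ge0$ be a function of the first $m'$ syndrome bits. Since the decoder returns one word for each $\bs$,
\begin{equation}
\sum_{\bx:\,k(\bx)\ge m'}2^{-k(\bx)}\varphi(\bx,\by)\,\phi(H\bx)\le\mE_\bs[\phi(\bs)].
\label{eq:count}
\end{equation}
On $\cA\cap\cW$ we have
\[
2^{-k(\bx)}\ge\tfrac12M\tP(\bx|\by)e^{-\imath_N}\ge\tfrac12\tP(\bx|\by)\,e^{-u}/\Lambda .
\]
Regard $\Lambda$ as a function of the syndrome, and take $\phi=\Lambda^{1+\rho}$. Then $\mE_\bs\phi=\prod_jF_\rho(\vartheta_j)=e^Z$, and \eqref{eq:count} gives $\tE[\varphi\Lambda^\rho\one_{\cA\cap\cW}|\by]\le2e^{u+Z}$.

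In the singular case $\cW$ is determined by $\by$ and the syndrome, so we may take $\phi=\Lambda^{1+\rho}\one_\cW$ instead. Averaging over $\by_J$ then gains a factor $Cn_J^{-1/2}$, by Lemma~\ref{lem:types}(i). In both cases, therefore,
\begin{equation}
\tE[\varphi\Lambda^\rho\one_{\cA\cap\cW}\,|\,\by_{\bar J}]\le Ce^{-K_2}\,\pi_0\,n_J^{-1/2}e^{(1-K_1\varepsilon)Z}.
\label{eq:correct}
\end{equation}

Choose $K_2$ so that, on $\cG$, the right side of \eqref{eq:correct} is at most half that of \eqref{eq:total}. Substituting in \eqref{eq:start} yields
\[
\bPe(H)\ge\frac{c\,e^{-N\Er(R,Q)}}{N^{\rho\zeta}\sqrt{n_J}}\;\tE\big[\pi\one_\cG\,e^{(1-2K_1\varepsilon)Z}\big].
\]
The factor $\pi\one_\cG$ depends only on the type of $\bY_{\bar J}$, and its mean is at least $c\sqrt{n_J/N}$. If $\lambda\le1$, then $Z=0$ and we are done. If $\lambda>1$, Lemma~\ref{lem:B} gives both lower bounds, since $\varepsilon N\psi_d\le Ng^{6d/5}$.

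\subsection{Proof of Lemma~\ref{lem:A}}
We may assume $\lambda>1$. Under the conditioning, the inputs at the positions with a given output $y$ are arranged uniformly at random, independently for different $y$. Each such class has at least $cN$ positions. Rows with $t_j=0$ do not affect $\Lambda$ and are ignored. We need two facts on sampling without replacement.

\begin{lemma}
\label{lem:sampling}
Let $U_1,\dots,U_l$ be drawn without replacement from an $n$-element set. Let $\phi_1,\dots,\phi_l$ be $\pm1$-valued functions on this set, with means $\bar\phi_i\ge t>0$.
\begin{itemize}
\item[(i)] If $l^2\le t^2n/4$, then $\mE\prod_i\phi_i(U_i)\ge\frac34\prod_i\bar\phi_i$.
\item[(ii)] If all the $\phi_i$ coincide, their mean is $t$, and $l\le t^2n/4$, then $\mE\prod_i\phi_i(U_i)\ge(t-2l/(tn))^l$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sampling}.
\end{IEEEproof}

Each $\chi_j$ is a product of at most $2d$ factors $\pm(-1)^{a_{ji}\cdot x_i}$. The mean of such a factor over its class is $t(a_{ji},y_i)+O(N^{-1/2})$, where $t(a_{ji},y_i)\ge c$. Put $\beta=\rho-\varepsilon\ge\rho/2$, and let $\mE$ denote the conditional mean.

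\emph{Setting of Theorem~\ref{thm:general}.} Apply Lemma~\ref{lem:sampling}(i) in each class. Its proof shows that the factor $\frac34$ may be replaced by $2-\exp\{l^2/(2t^2n)\}$, which is $1-O(d^2/N)$ here. Hence $\mE\chi_j\ge t_j/2\ge4\vartheta_j/\rho$. Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$,
\[
\mE\log\Lambda\ge(4/\rho-1)\sum_j\vartheta_j^2\ge3Z/\rho .
\]
Jensen's inequality gives $\mE\Lambda^\beta\ge e^Z$.

\emph{Setting of Theorem~\ref{thm:binary}.} Jensen's inequality would lose the coefficient here. We use a positive expansion of the kind that underlies Griffiths' inequalities; see \cite{macris07} for their use in coding. Write $(1+\vartheta_j\chi_j)^\beta=p_j+q_j\chi_j$. Then $0<p_j\le1$, $0\le q_j\le\vartheta_j$ and $p_j+q_j\vartheta_j=F_\beta(\vartheta_j)$. We have
\begin{equation}
\mE\Lambda^\beta=\sum_{S\subseteq\cR}\ \prod_{j\notin S}p_j\prod_{j\in S}q_j\ \mE\prod_{j\in S}\chi_j .
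\label{eq:expand}
\end{equation}
Let $k_1=\lceil e^2B\rceil$, and suppose that $|S|\le k_1$. There is only one nonzero mask, so $\prod_{j\in S}\chi_j$ is the product of the factors at the positions covered an odd number of times. There are at most $2d|S|$ such positions. By Lemma~\ref{lem:sampling}(ii), each contributes at least $t(y_i)(1-Cd^3g^{d/2})$. As $t(y_i)\le1$,
\[
\mE\prod_{j\in S}\chi_j\ge\prod_{j\in S}(1-\varepsilon)t_j\ge\prod_{j\in S}(1-\varepsilon)\vartheta_j .
\]
The coefficients in \eqref{eq:expand} with $|S|>k_1$ sum to at most $\sum_{l>k_1}B^l/l!\le e^{-k_1}$. Hence
\[
\mE\Lambda^\beta\ge\prod_j\big[p_j+(1-\varepsilon)q_j\vartheta_j\big]-2e^{-k_1}.
\]
Finally, $|\partial F_\beta(\vartheta)/\partial\beta|\le C\vartheta^2$ for $\vartheta,\beta\in[0,1]$. So each bracket is at least $F_\rho(\vartheta_j)-C\varepsilon\vartheta_j^2\ge F_\rho(\vartheta_j)^{1-C'\varepsilon}$. Since $k_1\ge\sqrt N$, the lemma follows.

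\subsection{Proof of Lemma~\ref{lem:B}}
Let $\mE$ denote the mean given the type. Any $l\le cN$ specified outputs take specified values with probability at least $(1-CN^{-1/2}-Cl/N)^l$ times the probability under $\tP$. Let $S\subseteq\cR$ with $|S|\le Cd\lambda$, and let $\Phi\ge0$ be a function of the outputs involved in the rows of $S$. It follows that
\begin{equation}
\mE\Phi\ge(1-\varepsilon)^{|S|}\,\tE\Phi .
\label{eq:compare}
\end{equation}

\emph{Setting of Theorem~\ref{thm:general}.} Let $\Sigma=\sum_jt_j^2\le m$. Since $\tE[t_j^2]\ge g^{d_j}\ge w_j$, equations \eqref{eq:compare} and \eqref{eq:rows} give $\mE\Sigma\ge x_0\eqdef\mu\lambda/2$. By \eqref{eq:sat}, for a small constant $c_0$,
\[
e^{(1-C_2\varepsilon)Z}\ge\exp\{c_0\min(\Sigma,d^4\lambda)\}\ge e^{c_0x_0}\,[1+c_0(\Sigma-x_0)].
\]
The second inequality follows from convexity when $\Sigma\le d^4\lambda$. Otherwise it follows from $\Sigma\le m$ and $\log N=\log\lambda+d\log(1/g)\le Cd\lambda$. Taking means proves the claim.

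\emph{Setting of Theorem~\ref{thm:binary}.} Let $\phi_j=F_\rho(t_j)-1\in[0,1]$ and $k_0=\lceil2\sum_jw_j\rceil$. By \eqref{eq:rows}, we have $c\lambda\le k_0\le Cd\lambda$. We claim that
\begin{equation}
e^{(1-C_2\varepsilon)Z}\ge\sum_{S\subseteq\cR:\,|S|\le k_0}\ \prod_{j\in S}(1-2C_2\varepsilon)\phi_j .
\label{eq:poly}
\end{equation}
If $\by_{\bar J}$ is not saturated, then $\vartheta_j=t_j$, and \eqref{eq:poly} follows from $(1+\phi_j)^{1-C_2\varepsilon}\ge1+(1-2C_2\varepsilon)\phi_j$. If it is saturated, the right side is at most $(em/k_0)^{k_0}\le e^{Cd^2\lambda}$, and \eqref{eq:sat} applies.

Under $\tP$, the $\phi_j$ are nonnegative nondecreasing functions of the independent variables $t(Y_i)$. By Harris's inequality \cite{harris60}, the mean of a product of such functions is at least the product of their means. Here $\tE\phi_j=\psi_{d_j}\ge w_j$. By \eqref{eq:compare}, the mean of the right side of \eqref{eq:poly} is therefore at least
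\[
\sum_{|S|\le k_0}\prod_{j\in S}x_j,\qquad x_j\eqdef(1-\varepsilon)(1-2C_2\varepsilon)w_j .
\]
Divided by $\prod_j(1+x_j)$, this is the probability that independent Bernoulli variables with means $x_j/(1+x_j)$ sum to at most $k_0$. By Markov's inequality, that probability is at least $\frac12$. Since $x_j\le(d+1)g^d\le\varepsilon$, we have $\prod_j(1+x_j)\ge\exp\{(1-\varepsilon)\sum_jx_j\}$. Now \eqref{eq:rows} completes the proof.

\appendices
\section{Proof of Lemma~\ref{lem:types}}
\label{app:types}
Let the underlying set have $D$ points. By Stirling's formula, a type $V$ in a small fixed neighborhood of $P$ has probability $\Theta(n^{-(D-1)/2}e^{-n\mathrm D(V\|P)})$, and $\mathrm D(V\|P)\le C\eta^2$ there. Every type has probability at most $e^{-n\mathrm D(V\|P)}$, and $\mathrm D(V\|P)\ge\eta^2/2$. Hence every type has probability at most
\begin{equation}
Cn^{-(D-1)/2}e^{-n\eta^2/4}.
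\label{eq:multinomial}
\end{equation}

(i) Choose $l+1$ points on which $1,f_1,\dots,f_l$ are linearly independent. Once the counts of the other $D-1-l$ points are fixed, the total $n$ and the $l$ interval constraints leave $O(1)$ choices for the chosen counts. Summing $e^{-n\eta^2/8}$ over the other counts gives $O(n^{(D-1-l)/2})$. Now apply \eqref{eq:multinomial}.

(ii) Choose two points at which $f$ differs, and let $K_0$ exceed the difference. Fix the other $D-2$ counts within $\sqrt n$ of their means. There are at least $cn^{(D-2)/2}$ ways to do so. For each of them, the remaining two counts can be chosen within $O(\sqrt n+|r|)$ of their means so that $r-K_0<S_f\le r$. Each resulting type has probability at least $cn^{-(D-1)/2}e^{-Cr^2/n}$. Add these probabilities, and enlarge $K_0$ if necessary.

\section{Proof of Lemma~\ref{lem:distance}}
\label{app:distance}
Let $n=bN$ and $\delta_0\le1/(8b)$. Take $L_0$ so large that at least $\delta N/4$ of the first $\lfloor\delta N\rfloor$ rows are free. Fix $\bz$ of weight $w=\omega n$ with $0<\omega\le2\delta_0$. Then $\omega_*\le b\omega\le\frac14$. Put
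\[
p=\min\{1,\ 2L\omega+(d-L)\omega_*\}.
\]
By \eqref{eq:free}, a free row annihilates $\bz$ with probability at most $\frac12(1+e^{-p})\le e^{-p/4}$.

Generate a layer by placing the ones of $\bz$ one at a time. Each lands in an occupied block with conditional probability at most $\min\{1,Lw/(n-w)\}\le p$. If exactly $r$ of them do so, at least $w-2r$ blocks contain a single one. The row of such a block annihilates $\bz$ only if one of its extra positions has $a_*\cdot z_i=1$. This has probability at most $p$, independently across rows. So the layer annihilates $\bz$ with probability at most
\[
\sum_{r=0}^w\binom wrp^{\,r+\max\{0,w-2r\}}\le2^wp^{w/2}.
\]
Rows $2,\dots,\lfloor\delta N\rfloor$ therefore annihilate $\bz$ with probability at most
\[
16^w\sup_{p\ge0}\,p^{2w}e^{-p\delta N/16}\le(C\omega/\delta)^{2w},
\]
where $C$ depends only on $b$. There are at most $(e/\omega)^w$ words of weight $w$. If $\delta_0$ is small in terms of $\delta$ and $b$, the union bound gives at most $\sum_{w\ge1}5^{-w}=\frac14$.

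Outside this event, those rows annihilate at most one word with $\omega>1-\delta_0$, since two such words have a nonzero sum with $\omega<2\delta_0$. The first row is independent of the others and rejects that word with probability at least $1-\delta_0$. Hence $\Pr\{G\}\ge\frac34(1-\delta_0)\ge\frac12$.

\section{Proof of Lemma~\ref{lem:layer}}
\label{app:layer}
Let the support of $V$ have $D$ points. A uniformly random arrangement of the $N$ triples is an i.i.d.\ sequence with law $V$, conditioned on having type $V$. So the mean in question equals
\[
(\mE_V\Phi)^{\lfloor N/d\rfloor}\,\frac{P_\Phi\{\text{type}=V\}}{V^{\otimes N}\{\text{type}=V\}},
\]
where under $P_\Phi$ the blocks are independent and each full block has density $\Phi/\mE_V\Phi$ with respect to $V^{\otimes d}$. By Stirling's formula, the denominator is at least $cN^{-(D-1)/2}$. We show that the numerator is at most $CN^{-(D-1)/2}$.

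Let $\nu$ be the uniform law on pairs of two identical triples. Then $V^{\otimes2}\ge c_1\nu$ for some constant $c_1\in(0,1)$. So a block with law $V^{\otimes d}$ can be generated as follows. Mark each of its $\lfloor d/2\rfloor$ consecutive disjoint pairs independently with probability $c_1$. Fill the marked pairs from $\nu$, the other pairs from the residual law, and any last position from $V$.

Let $E$ be the event that $\sigma=1$ and at least $c_1d/8$ pairs are marked. The contents of the marked pairs do not affect $\sigma$, so they remain i.i.d.\ given $E$ and the rest of the block. Also $\Pr\{\sigma=1\}\ge\frac12$, because $1-2\omega\ge g-\eta_0>0$. Hence $\Pr\{E\}\ge\frac14$ for large $d$.

Since $\Phi/\mE_V\Phi\ge c\one\{\sigma=1\}$, the law of a full block under $P_\Phi$ is a mixture that gives weight at least $c'$ to the law conditioned on $E$. Except with probability $e^{-cN/d}$, the blocks drawn from this component contain at least $cN$ marked pairs. Given everything else, the contents of these pairs are i.i.d.\ and uniform on $D$ values. By \eqref{eq:multinomial}, they produce any prescribed counts with probability at most $CN^{-(D-1)/2}$. As $d=O(\log N)$, the term $e^{-cN/d}$ is negligible.

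\section{Proof of Lemma~\ref{lem:sampling}}
\label{app:sampling}
(i) Inclusion--exclusion over the permutations $\varpi$ of $\{1,\dots,l\}$ gives
\[
\sum_{u_1,\dots,u_l\text{ distinct}}\ \prod_i\phi_i(u_i)=\sum_\varpi\mathrm{sgn}(\varpi)\prod_{\text{cycles }O\text{ of }\varpi}\ \sum_u\prod_{i\in O}\phi_i(u).
\]
The identity contributes $n^l\prod_i\bar\phi_i$. A permutation with $l-r$ cycles moves at most $2r$ points. Its term is therefore at most $(t^2n)^{-r}$ times that of the identity in absolute value. The sum of $z^r$ over all permutations is $\prod_{i<l}(1+iz)\le e^{l^2z/2}$. So the left side is at least
\[
\big(2-e^{l^2/(2t^2n)}\big)\,n^l\prod_i\bar\phi_i .
\]
The first factor is at least $\frac34$, and there are at most $n^l$ distinct tuples. This proves (i).

(ii) Let $\phi$ be the common function, and let $P_k=\mE\prod_{i\le k}\phi(U_i)$. Multiplying the product by $\sum_u\phi(u)=nt$ gives the Krawtchouk recurrence
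\[
ntP_k=kP_{k-1}+(n-k)P_{k+1}.
\]
The ratios $r_k=P_k/P_{k-1}$ thus satisfy $r_1=t$ and $r_{k+1}=(nt-k/r_k)/(n-k)$. If $r_k\ge t/2$ and $k<l$, then $r_{k+1}\ge t-2l/(tn)\ge t/2$. The claim follows by induction.

\end{document}
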